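\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Vanishing pairs for orthogonal and symplectic groups}
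\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary number field, we determine the symmetric subgroups of $\SO(V)$ and $\Sp(V)$ over which some cusp form has a nonzero period. The answer depends on the field, even for split groups.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide, for every involution of a special orthogonal or symplectic group over a number field, whether there is a cuspidal representation distinguished by the connected fixed group. The spectral side of Hahn's simple twisted relative trace formula \cite{H} is a sum over distinguished cuspidal representations (see also \cite{GW,GH}), so this is the first question one meets in applying such a formula. It goes back to Ash, Ginzburg and Rallis \cite{AGR}, who found several families for which the answer is negative.

Let $F$ be a number field with ad\`ele ring $\A$, and write $[R]=R(F)\backslash R(\A)$ for an $F$-group $R$. Let $H$ be a reductive subgroup of a semisimple $F$-group $G$. One calls $(G,H)$ a \emph{vanishing pair} if $\int_{[H]}\phi(h)\,dh=0$ for every cusp form $\phi$ on $[G]$.

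For a quadratic space $U$ over $F$, let $r(U)$ be its Witt index and $r_v(U)$ its Witt index at a place $v$. Put
$$\kappa(d):=\sum_{j\geq 1}\max(d-4j,0).$$
Thus $\kappa(d)=d(d-4)/8$ when $4$ divides $d$.

\begin{definition}\label{adm}
A pair $(V_1,V_2)$ of quadratic spaces over $F$, of dimensions $p\geq q$, is \emph{admissible} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $r_v(V_1)\leq q$ for some real place $v$;
\item[(b)] $r(V_1)\leq q$, $r(V_2)\leq 2q+4-p$ and, if $F$ is totally imaginary, $q\geq\kappa(p-q)$.
\end{enumerate}
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Suppose that $p\geq q\geq 1$ and $p+q\geq 3$. There is a cusp form on $\SO(V_1\perp V_2)$ with nonzero period over $\SO(V_1)\times\SO(V_2)$ if and only if $(V_1,V_2)$ is admissible.
\end{theorem}

The other involutions are easier, and we obtain a complete list.

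\begin{theorem}\label{list}
Let $G=\SO(V)$ with $\dim V\geq3$, or $G=\Sp(V)$. Let $\sigma$ be an $F$-automorphism of $G$ of order $2$ and $H=(G^{\sigma})^{\circ}$. Then $(G,H)$ is a vanishing pair if and only if it is one of
\begin{enumerate}
\item $(\SO(V_1\perp V_2),\SO(V_1)\times\SO(V_2))$, with $(V_1,V_2)$ not admissible;
\item $(\SO(n,n),\GL_n)$;
\item $(\SO(2,2),\mathrm{U}(1,1))$;
\item $(\Sp_{2m+2n},\Sp_{2m}\times\Sp_{2n})$.
\end{enumerate}
\end{theorem}

\noindent\emph{Remarks.}
(1) Let $V_1$ and $V_2$ be split and $d=p-q$. If $F$ has a real place, nonzero cuspidal periods exist exactly when $q\geq d-1$. If $F$ is totally imaginary, they exist exactly when
$$q\geq\max(d-1,\,2d-9,\,\kappa(d)).$$
The threshold is linear in $d$ in the first case and quadratic in the second. For example, $(\SO_{25},\SO_{17}\times\SO_8)$ is a vanishing pair over $\QQ(i)$ but not over $\QQ$.

(2) Suppose that (b) holds, (a) fails and $p-q\geq5$. By the Hasse--Minkowski theorem, every rational element of the tangent space $\fh^{\perp}\subset\fg$ then kills a nonzero isotropic vector. So distinguished cusp forms exist although the tangent space has no rational elliptic element.

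(3) Unitary groups, quaternionic forms and exceptional groups are not treated here.

\medskip

The vanishing in Theorem \ref{main} for $q=1$ and $r(V_1)\geq2$ is in \cite{AGR}, as is case (4) of Theorem \ref{list}. We claim no novelty for the vanishing in cases (2)--(4), and include a short proof for completeness. Further vanishing pairs were found in \cite{JR,FJ,DP}. Such results are an input in the description of distinguished spectra \cite{LO}. Prasad \cite{P} studied the analogous local question for generic representations.

The necessity of admissibility is proved in \S\ref{van}. The two conditions on Witt indices come from Fourier expansions in the style of \cite{AGR}. The bound $q\geq\kappa(d)$ comes from a theorem of Gomez, Gourevitch and Sahi \cite{GGS}. The effect of a totally imaginary base field on the nilpotent orbits of cusp forms was exploited by Jiang and Liu \cite{JL}, and the comparison of such orbits with $\fh^{\perp}$ is in the spirit of \cite{GS}.

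For sufficiency we use two constructions. In \S\ref{poin} we use Poincar\'e series, as in \cite{PSP}. The test functions at finite places are variants of those of Beuzart-Plessis \cite{BP1} and Matringe \cite{Ma}. Unlike the $F$-supercuspidal functions of \cite{H}, each of them in general kills only part of a constant term. In case (a) the remaining part is removed by a spectral argument at the real place, with oscillating test functions as in \cite{NV}. In \S\ref{lifts} we reach the pairs of Remark (2) by iterating theta lifts and twists by the determinant, a device that originates in \cite{HPS} and \cite{M1}. The proof of Theorem \ref{main} is completed there, and Theorem \ref{list} is proved in \S\ref{other}.

\section{Preliminaries}

\subsection{Quadratic spaces}
Quadratic spaces are nondegenerate, but their subspaces need not be. An \emph{isotropic subspace} is a totally isotropic one. We write $\HH$ for the hyperbolic plane, $\sim$ for Witt equivalence and $y^*$ for the adjoint of a linear map $y$. By the Hasse--Minkowski theorem $r(U)=\min_vr_v(U)$, and the minimum is attained at a real or a finite place. If $v$ is not real, then $2r_v(U)\geq\dim U-4$.

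Throughout, $k$ is a nonarchimedean local field of characteristic zero and $Q_k$ is the anisotropic space of dimension $4$ over $k$. We write $Q_v$ when $k=F_v$.

\begin{lemma}\label{forms}
Let $U$ be a quadratic space over $k$.
\begin{enumerate}
\item If $d\leq4$ and $r(U)\leq\dim U-d$, then $U$ has an anisotropic subspace of dimension $d$.
\item If $r(U)\leq q$, then $U\perp Q_k$ is Witt equivalent to a space of dimension $2q+4-\dim U$.
\item Let $U'$ have dimension $q\geq1$ and let $\dim U\geq\max(q,2)$. There is a linear map $y:U'\to U$ such that the eigenvalues of $-y^*y$ are $q$ distinct nonsquares of $k^{\times}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U=\HH^r\perp U_0$ with $U_0$ anisotropic. Every anisotropic space embeds in $Q_k$, so $Q_k=U_0\perp U_0'$. A subspace of $U_0'$ of dimension at most $r$ embeds in $\HH^r$, which gives (1). Since $Q_k\cong-Q_k$, we have $U\perp Q_k\sim-U_0'$, which gives (2).

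For (3) it suffices to find an orthogonal basis of $U'$, with norms $b_i$, and $q$ orthogonal vectors of $U$, with norms $c_i\neq0$, such that no $a_i=-c_i/b_i$ is a square. Rescaling then makes the $a_i$ distinct. A space of dimension at least $2$ represents at least two square classes. So we can choose the vectors one pair at a time, unless $\dim U=q=2$.

In that case the nonzero values of $U$ and $U'$ are cosets of the norm groups $\mathcal N,\mathcal N'$ of their discriminant algebras. Thus $a_1$ runs over a coset of $\mathcal N\mathcal N'$, while $a_1a_2$ lies in the square class $\delta=\det U/\det U'$. If $\delta=1$, any nonsquare $a_1$ will do. If $\delta\neq1$, then $\mathcal N\mathcal N'=k^{\times}$, which has at least four square classes, and we take $a_1$ outside the classes $1$ and $\delta$.
\end{proof}

\subsection{Cusp forms and periods}
Let $G$ be $\OO(V)$, $\SO(V)$ or $\Sp(V)$. In the orthogonal case we assume that $\dim V\geq3$ or that $V$ is anisotropic. For an isotropic subspace $A\neq0$, let $P_A$ be its stabilizer, $N_A$ the unipotent radical of $P_A$, and $P_A^0$ the subgroup of $P_A$ acting trivially on $A^{\perp}/A$. Orthogonal complements in $\fg$ refer to the trace form, so $\fn_A^{\perp}=\fp_A$. In the orthogonal case we identify $\fg$ with $\wedge^2V$; then $\fn_A=A\wedge A^{\perp}$ and $\fp_A^0=A\wedge V$. Fix a nontrivial character $\psi$ of $F\backslash\A$.

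For a function $\phi$ on $[G]$ put $\phi_A(g)=\int_{[N_A]}\phi(ng)\,dn$. A \emph{cusp form} is a smooth function of uniform moderate growth with $\phi_A=0$ for all $A$. It is rapidly decreasing, as are its derivatives. The same is true of their restrictions to $[R]$ whenever $R$ is reductive or has no nontrivial algebraic characters \cite[Proposition A.1.1(ix)]{BP2}. In particular the periods below converge and are continuous. A period that is nonzero on some cusp form is therefore nonzero on some irreducible cuspidal representation. By Fubini's theorem, a period over $H$ vanishes on all cusp forms if the corresponding period over a normal subgroup does.

Call an $F$-group \emph{character-free} if it is connected and has no nontrivial characters over $\overline F$. For such a subgroup $R\subset G$ and a homomorphism $\lambda:R\to\Ga$, we say that $(R,\lambda)$ is \emph{null} if
$$\int_{[R]}\phi(r)\psi(\lambda(r))\,dr=0$$
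for all cusp forms $\phi$. If $\lambda=0$ we say that $R$ is null.

\begin{lemma}\label{sub}
Let $R'\subset R$ be character-free. If $(R',\lambda|_{R'})$ is null, so is $(R,\lambda)$.
\end{lemma}

\begin{proof}
The bounded function $\phi\cdot(\psi\circ\lambda)$ on $[R]$ annihilates the functions $\sum_{\gamma\in R'(F)\backslash R(F)}\beta(\gamma r)$ with $\beta\in C_c(R'(\A)\backslash R(\A))$. These form a translation invariant subspace of $L^1([R])$, and some of them have nonzero mean. Since $[R]$ has finite volume, the mean ergodic theorem shows that the closure of this subspace contains the constants.
\end{proof}

\begin{lemma}\label{unfold}
Let $R$ be character-free and $\lambda:R\to\Ga$ a homomorphism. Let $N\subset G$ be a unipotent subgroup normalized by $R$, with commutator subgroup contained in $R$. Suppose that the set $Z$ of homomorphisms $N\to\Ga$ over $F$ agreeing with $\lambda$ on $R\cap N$ is nonempty. For $\zeta\in Z$ let $R_{\zeta}$ be its stabilizer, and let $\lambda_{\zeta}:R_{\zeta}N\to\Ga$ extend $\lambda|_{R_\zeta}$ and $\zeta$. If every $R_{\zeta}N$ is character-free and every $(R_{\zeta}N,\lambda_{\zeta})$ is null, then $(R,\lambda)$ is null.
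\end{lemma}

\begin{proof}
Put $\phi_{\zeta}(g)=\int_{[N]}\phi(ng)\psi(\zeta(n))\,dn$. By Fourier expansion on $[N/(R\cap N)]$, the period equals
$$\int_{[R]}\sum_{\zeta\in Z}\phi_{\zeta}(r)\psi(\lambda(r))\,dr.$$
The level and the Sobolev norms of $n\mapsto\phi(nr)$ are bounded by a power of $\|r\|$, multiplied in the second case by the supremum over $n$ of finitely many derivatives of $\phi$ at $nr$. These derivatives decrease rapidly on $[RN]$. Hence $\sum_{\zeta}|\phi_{\zeta}(r)|$ decreases rapidly on $[R]$, and we may unfold each $R(F)$-orbit in $Z$. The inner integral for the orbit of $\zeta$ is the $(R_{\zeta}N,\lambda_{\zeta})$-period of a translate of $\phi$.
\end{proof}

\subsection{Theta correspondence}
The Weil representation $\omega$ of $\OO(U)\times\Mp_{2q}$ acts on Schwartz functions on $U^q$. The group $\OO(U)$ acts linearly, and an element $a$ of the Siegel Levi subgroup acts by
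$$f(x)\longmapsto\chi_U(a)|\det a|^{\dim U/2}f(xa).$$
If $\dim U\equiv\dim U'\pmod 2$, then $\chi_U/\chi_{U'}$ is a quadratic character of $\det a$, trivial when the discriminants agree.

Over $k$, let $\Theta_q(\pi)$ and $\Theta_U(\tau)$ be the full theta lifts of irreducible representations $\pi$ of $\OO(U)$ and $\tau$ of $\Mp_{2q}$. Let $n(\pi)$ be the least $q$ with $\Theta_q(\pi)\neq0$. Over $F$, let $\theta_q(\pi)$ and $\theta_U(\tau)$ be the lifts of irreducible cuspidal representations, obtained by integrating the theta kernel against complex conjugates of cusp forms. If a global lift is nonzero, so are the corresponding local lifts. We use the following results.

\begin{enumerate}
\item[(T1)] (\cite{Ku}, \cite[Chapitre 3, IV.4]{MVW}.) The full lifts of a supercuspidal representation along a Witt tower are zero or irreducible. The first nonzero one is supercuspidal, and the later ones are not.
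\item[(T2)] (\cite{SZ}.) Over $k$ one has $n(\pi)+n(\pi\otimes\det)=\dim U$. The least dimensions in which a representation $\tau$ of $\Mp_{2q}$ occurs in the Witt towers of $U$ and of $U\perp Q_k$ add up to $4q+4$.
\item[(T3)] (\cite{Ra}, \cite{M2,M3}, \cite[Theorems 1.1--1.3]{JS}.) An irreducible cuspidal representation has a first nonzero lift in each Witt tower. This lift is cuspidal and irreducible, and its lift back is the original space of cusp forms.
\end{enumerate}
Here $\tau$ is understood to be genuine exactly when $\dim U$ is odd.

Let $T$ be a quadratic space of dimension $q$. It defines a character $\psi_T$ of the Siegel unipotent radical $N$, with stabilizer $\OO(T)$ in $\GL_q$. For an automorphic function $\varphi$ on $\Mp_{2q}$, let $\varphi_T$ be the corresponding Fourier coefficient. A \emph{sign character} is a character $\epsilon$ of $\mu_2(F)\backslash\mu_2(\A)$, and we view it as a character of any orthogonal group through the determinant. Put
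$$\mathcal S_T(\varphi,\chi_U\epsilon)=\int_{[\OO(T)]}\varphi_T(a)\chi_U(a)^{-1}\epsilon(a)\,da .$$
The next lemma is well known; compare \cite{GG,BM}.

\begin{lemma}\label{transfer}
Let $U=T^{\perp}\perp T$, with $\dim T=q$, and $H=\OO(T^{\perp})\times\OO(T)$.
\begin{enumerate}
\item Let $\pi$ be cuspidal on $\OO(U)$. Then $\theta_q(\pi)$ has a nonzero $T$-th coefficient if and only if $\pi$ has a nonzero $\OO(T^{\perp})$-period. Moreover $\mathcal S_T(\cdot,\chi_U\epsilon)$ is nonzero on $\theta_q(\pi)$ if and only if $\pi$ has a nonzero $(H,1\otimes\epsilon)$-period.
\item Let $\pi$ be irreducible and unitary over $k$. If $\Hom_{\OO(T^\perp)}(\pi,1)\neq0$, then $\Theta_q(\pi)\neq0$. Moreover $\Hom_H(\pi,1\otimes\det)\neq0$ if and only if $\Theta_q(\pi)$ has a nonzero $(\OO(T)N,\chi_U\det\otimes\psi_T)$-equivariant functional.
\end{enumerate}
\end{lemma}

\begin{proof}
By Witt's theorem, the elements of $U^q$ with Gram matrix $T$ form one closed orbit $\OO(U)x$, with stabilizer $\OO(T^{\perp})$. Hence the lift $\varphi$ of $\phi$ by a Schwartz function $f$ satisfies
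$$\varphi_T(a)=\chi_U(a)\int_{\OO(T^{\perp})(\A)\backslash\OO(U)(\A)}f(g^{-1}x)\int_{[\OO(T^{\perp})]}\overline{\phi(hag)}\,dh\,dg$$
for $a\in\OO(T)(\A)$. As $f$ is arbitrary, (1) follows. Locally, $\omega_{N,\psi_T}=C_c^{\infty}(\OO(T^{\perp})\backslash\OO(U))$ with the same action of $\OO(T)$. So (2) follows from Frobenius reciprocity and $\pi^{\vee}\cong\overline{\pi}$.
\end{proof}

\section{Vanishing of periods}\label{van}

In this section $G=\SO(V)$. Let $A$ be an isotropic subspace and let $B$ be any subspace of $A^{\perp}$. Define
$$R(A,B):=\{g\in P_A^0:\det(g|_A)=1,\ g|_B=1\}.$$
This group is an extension of $\SL(A/(A\cap B))$ by a unipotent group, so it is character-free. Its Lie algebra consists of the elements of $A\wedge B^{\perp}$ with trace zero on $A$.

\begin{proposition}\label{RAB}
If $\dim B<\dim A$, then $R(A,B)$ is null.
\end{proposition}

\begin{proof}
We use induction on $\dim A$ and apply Lemma \ref{unfold} with $R=R(A,B)$ and $N=N_A$. The Lie algebra of $R\cap N_A$ is $A\wedge(A+B)^{\perp}$, which contains $\wedge^2A$. Thus $Z=\Hom(A,(A+B)/A)$, where $\zeta$ sends $a\wedge z$ to $\langle\zeta a,z\rangle$.

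Put $A'=\ker\zeta$ and $B'=A\cap B$. Then
$$\dim A'\geq\dim A-\dim B+\dim B'>\dim B'.$$
The stabilizer $R_{\zeta}$ consists of the $g\in R$ with $(g-1)A\subset A'$. It is an extension of $\SL(A'/(A'\cap B'))$ by a unipotent group, so $R_{\zeta}N_A$ is character-free.

If $\zeta=0$, then $R_{\zeta}N_A$ is null by cuspidality. Otherwise $\dim A'<\dim A$, and $R(A',B')$ is null by induction. We have
$$A'\wedge B'^{\perp}=A'\wedge A^{\perp}+A'\wedge B^{\perp}.$$
The first summand lies in $\fn_A$ and is killed by $\zeta$. The trace zero part of the second lies in $\mathrm{Lie}\,R_{\zeta}$. So $R(A',B')$ is contained in the kernel of $\lambda_{\zeta}$, and $(R_{\zeta}N_A,\lambda_{\zeta})$ is null by Lemma \ref{sub}.
\end{proof}

From now on $V=V_1\perp V_2$ and $d=p-q$. For $H=\SO(V_1)\times\SO(V_2)$ we have
$$\fh^{\perp}=\{y-y^*:y\in\Hom(V_2,V_1)\}.$$

\begin{theorem}\label{nec}
Suppose that $q\geq1$, $p+q\geq3$ and some cusp form has a nonzero period over $H$. Then $(V_1,V_2)$ is admissible.
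\end{theorem}

\begin{proof}
Assume that (a) fails. We check the three conditions of (b).

\emph{The first condition.} If $A\subset V_1$ were isotropic of dimension $q+1$, then $\SO(V_1)$ would contain the null group $R(A,V_2)$. By Lemma \ref{sub} this is impossible, so $r(V_1)\leq q$.

\emph{The second condition.} Suppose that $m:=r(V_2)\geq2q+5-p$. Since $q\geq2m$, we have $p-2m\geq5$. Let $I\subset V_2$ be isotropic of dimension $m$ and put
$$R=\SO(V_1)\times\exp(\wedge^2I),\qquad N=\exp(I\wedge V_1+\wedge^2I).$$
The group $R$ lies in the derived group of $H$, so we get a contradiction once we show that $R$ is null. In Lemma \ref{unfold} we have $Z=\Hom(I,V_1)$. The group $R_{\zeta}$ is the product of $\exp(\wedge^2I)$ with the pointwise stabilizer of $\zeta(I)$ in $\SO(V_1)$. It is character-free because $p-2m\geq3$.

Choose a subspace $C\subset V_1$ of dimension $m$ containing $\zeta(I)$, and let $C'$ be its orthogonal complement in $V_1$. Let $c$ be the dimension of the radical of $C'$ and $C''$ the quotient of $C'$ by its radical. The maximal isotropic subspaces of $C'$ have dimension $c+\min_vr_v(C'')$. If $v$ is not real, then
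$$c+r_v(C'')\geq\tfrac12(p-m-4)>q-m.$$
If $v$ is real, the failure of (a) gives
$$c+r_v(C'')\geq r_v(V_1)-m>q-m.$$
So $C'$ contains an isotropic subspace $I'$ of dimension $q-m+1$. Put
$$A=I'\oplus I,\qquad B=C\oplus(I^{\perp}\cap V_2).$$
Then $A$ is isotropic of dimension $q+1$, and $B\subset A^{\perp}$ has dimension $q$. Since $B^{\perp}=C'\oplus I$, we have
$$A\wedge B^{\perp}=I'\wedge C'+I\wedge C'+\wedge^2I.$$
The first and last summands lie in $\mathrm{Lie}\,R_{\zeta}$, and $\zeta$ kills the middle one. Hence $R(A,B)\subset\ker\lambda_{\zeta}$. Proposition \ref{RAB} and Lemmas \ref{sub} and \ref{unfold} show that $R$ is null.

\emph{The third condition.} Let $F$ be totally imaginary and let $\pi$ be an irreducible cuspidal representation with nonzero $H$-period. For a nilpotent $e\in\fg(F)$, grade $\fg$ by an $\mathfrak{sl}_2$-triple so that $e\in\fg_{-2}$. Then $e$ defines a character $\psi_e$ of $U_e=\exp\fg_{\geq2}$. By \cite[\S8]{GGS}, if the orbit of $e$ is maximal among those for which the $(U_e,\psi_e)$-coefficient is nonzero on $\pi$, then $e$ lies in no proper Levi subalgebra defined over $F$. Fix such an $e$.

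The centralizer of $e$ contains no split torus. Hence $e$ has no Jordan blocks of even size, and the quadratic space attached to the blocks of each odd size is anisotropic. As $F$ is totally imaginary, each size occurs at most four times.

Let $w$ be a finite place. Since $\overline{\pi}$ has a nonzero period, $\pi_w$ is a quotient of $C_c^{\infty}(H(F_w)\backslash G(F_w))$. This space therefore has a nonzero $(U_e,\psi_e)$-equivariant functional. By \cite[\S6]{BZ} some orbit of $U_e(F_w)$ carries such a functional. In other words, $\psi_e$ is trivial on $U_e(F_w)\cap gH(F_w)g^{-1}$ for some $g\in G(F_w)$. It follows that $\mathrm{Ad}(g)\fh^{\perp}$ meets $e+\fg_{\geq-1}$ over $F_w$.

Contracting by the grading, we see that $e$ is a limit of conjugates of elements of $\fh^{\perp}$. So $e$ has rank at most $2q$, and hence at least $d$ Jordan blocks. At least $d-4j$ of these have size greater than $2j$. Therefore $2q\geq\operatorname{rank}e\geq2\kappa(d)$.
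\end{proof}

\section{Poincar\'e series}\label{poin}

Let $G$ be as in \S2.2, let $H\subset G$ be reductive, and let $\chi$ be a quadratic character of $[H]$ that is trivial on $H^{\circ}(\A)$. Let $\Phi=\otimes_v\Phi_v$ be a smooth function on $G(\A)$, compactly supported modulo $H(\A)$, with $\Phi(hg)=\chi(h)\Phi(g)$. Put
$$\Sigma_{\Phi}(g):=\sum_{\gamma\in H(F)\backslash G(F)}\Phi(\gamma g).$$
The variety $X=H\backslash G$ is affine. Hence $\Sigma_{\Phi}$ has uniform moderate growth, with an exponent $N_0$ independent of $\Phi$. Also, if we shrink the support of $\Phi$ at one finite place, then $\Sigma_{\Phi}=\Phi$ on a neighborhood of $1$. If $\Sigma_{\Phi}$ is not orthogonal to the cusp forms, unfolding shows that some cusp form has a nonzero $(H,\chi)$-period.

The constant terms are
\begin{equation}\label{const}
(\Sigma_{\Phi})_A(g)=\sum_{\gamma\in H(F)\backslash G(F)/N_A(F)}\ \prod_v\mathcal R_{\gamma A}\Phi_v(\gamma g_v),
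\end{equation}
where $\mathcal R_A\Phi_v(g)=\int_{(H\cap N_A)(F_v)\backslash N_A(F_v)}\Phi_v(ng)\,dn$. We call $\xi\in\fg(k)$ \emph{elliptic} if it stabilizes no nonzero isotropic subspace. This is an open condition.

\begin{lemma}\label{test}
Let $k=F_v$, let $\xi\in\fh^{\perp}(k)$ and let $\mathcal U$ be a neighborhood of $\xi$ in $\fg(k)$. There is a function $\Phi_v$ with $\Phi_v(1)=1$ and the following property. If $\mathcal R_A\Phi_v\neq0$, then $\mathcal U$ contains a conjugate of an element of $\fn_A+(\fh^{\perp}\cap\fp_A)$. If $\xi$ is elliptic, we may further assume that $\Phi_v$ generates a direct sum of supercuspidal representations.
\end{lemma}

\begin{proof}
Let $\varpi$ be a uniformizer, $L\subset\fg(k)$ a lattice and $L^{\vee}$ its dual for $\psi_v\circ\tr$. For large $n$ the set $K=\exp(\varpi^{2n}L)$ is a group. By the Campbell--Hausdorff formula,
$$\psi_{\xi}(\exp Y)=\psi_v(\varpi^{-3n}\tr(\xi Y))$$
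is a character of $K$, and it is trivial on $H(k)\cap K$. Take $n$ so large that $\xi+\varpi^nL^{\vee}\subset\mathcal U$. Define $\Phi_v(hx)=\chi_v(h)\psi_{\xi}(x)$ for $h\in H(k)$ and $x\in K$, and extend by zero.

Let $\mathfrak j=\fn_A+(\fh\cap\fp_A)$. On the left, $\mathcal R_A\Phi_v$ transforms by a positive character under the connected group with Lie algebra $\mathfrak j$. On the right it transforms by $\psi_{\xi}$ under $K$. So if $\mathcal R_A\Phi_v(g)\neq0$, then $\psi_{\xi}$ is trivial on $\exp(\mathrm{Ad}(g^{-1})\mathfrak j\cap\varpi^{2n}L)$. This means that
$$\xi\in\mathrm{Ad}(g^{-1})\mathfrak j^{\perp}+\varpi^nL^{\vee}.$$
Since $\mathfrak j^{\perp}=\fn_A+(\fh^{\perp}\cap\fp_A)$, the first assertion follows.

If $\mathcal U$ consists of elliptic elements, the same computation shows that $\psi_{\xi}$ is nontrivial on $K\cap N_A(k)$ for every isotropic $A\neq0$ over $k$. Then all proper Jacquet modules of the representation generated by $\Phi_v$ vanish.
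\end{proof}

The functional $\Phi_v\mapsto\mathcal R_A\Phi_v(1)$ factors through a Jacquet module. So by \eqref{const}, $\Sigma_{\Phi}$ is cuspidal as soon as one $\Phi_v$ generates a sum of supercuspidal representations. Also, a supercuspidal representation with a nonzero $(H(k),\chi_v)$-equivariant functional embeds in $C_c^{\infty}(H(k),\chi_v\backslash G(k))$. Indeed it is unitary, so it is a quotient of this space, and it is projective. We obtain the following form of \cite[Theorem 4.1]{PSP}.

\begin{lemma}\label{global}
Suppose that, at some finite place, $\fh^{\perp}$ contains an elliptic element or some supercuspidal representation has a nonzero $(H,\chi)$-equivariant functional. Then some cusp form has a nonzero $(H,\chi)$-period. \qed
\end{lemma}

For the rest of this section $G=\OO(V)$ and $H=\OO(V_1)\times\OO(V_2)$, with $q\geq1$ and $p+q\geq3$.

\begin{theorem}\label{elliptic}
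Suppose that $V_1\otimes F_v$ has an anisotropic subspace of dimension $d$, where either $v$ is finite, or $v$ is real and $d\geq3$. Then for every $\chi$ some cusp form has a nonzero $(H,\chi)$-period.
\end{theorem}

Let $y$ map $V_2\otimes F_v$ isomorphically onto the orthogonal complement of the anisotropic subspace in $V_1\otimes F_v$, and put $\xi_v=y-y^*$. Then $\xi_v$ kills no nonzero isotropic vector.

For real $v$ we need a further result. Fix an even function $\beta\geq0$ in $C_c^{\infty}(\fg(F_v))$, with $\beta(0)>0$ and with small support. For $s\geq1$ define $f_s\in C_c^{\infty}(G(F_v))$ by
$$f_s(\exp Y)=\beta(Y)e^{is\tr(\xi_vY)}.$$
The operator $R(f_s)\phi(g)=\int f_s(x)\phi(gx)\,dx$ is bounded and self-adjoint on $L^2([G])$.

\begin{proposition}\label{real}
Let $v$ be real and $d\geq3$. Let $\Sigma$ be a smooth function on $[G]$ of uniform moderate growth with exponent $N_0$. Suppose that, for every $A$,
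\begin{equation}\label{eigen}
\begin{gathered}
\Sigma_A(mg)=|\det(m|_A)|^q\,\Sigma_A(g)\quad\text{for }m\in P_A^0(\A),\\
\Sigma_A=0\quad\text{if }\dim A>d/2.
\end{gathered}
\end{equation}
Then $\Sigma\in L^2([G])$. If $\Sigma$ is orthogonal to the cusp forms, then for every $M$
$$\|R(f_s)\Sigma\|_2\leq C_Ms^{-M}\|\Sigma\|_2,$$
where $C_M$ is independent of $s$ and $\Sigma$.
\end{proposition}

\noindent We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{elliptic}]
Let $w\neq v$ be a finite place. By Lemma \ref{forms}(3) there is $\xi_w\in\fh^{\perp}(F_w)$ with characteristic polynomial
\begin{equation}\label{poly}
t^d\prod_{i=1}^q(t^2-a_i),\qquad a_i\text{ distinct nonsquares}.
\end{equation}
Let $\xi'\in\fh^{\perp}(F_w)$ be any element whose characteristic polynomial has this form. Then $V\otimes F_w$ is the orthogonal sum of $\ker\xi'$ and $q$ irreducible planes. The kernel is a nondegenerate subspace of $V_1\otimes F_w$ of dimension $d$. An isotropic subspace stable under $\xi'$ therefore lies in $\ker\xi'$.

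An element $y'-y'^*$ of $\fh^{\perp}$ has characteristic polynomial $t^d\det(t^2+y'^*y')$. If this is close to that of $\xi_w$, it has the form \eqref{poly}. Adding an element of $\fn_A$ to an element of $\fp_A$ does not change the characteristic polynomial. So Lemma \ref{test} gives $\Phi_w$ with $\mathcal R_A\Phi_w=0$ unless $A\subset V_1$ and $\dim A\leq d/2$.

Suppose that $v$ is finite. If $A\subset V_1$, every element of $\fn_A+(\fh^{\perp}\cap\fp_A)$ kills $A$. No element near $\xi_v$ kills a nonzero isotropic vector. So Lemma \ref{test} gives $\Phi_v$ with $\mathcal R_A\Phi_v=0$ for all $A\subset V_1$. By \eqref{const}, $\Sigma_{\Phi}$ is cuspidal, and we can make it nonzero by choosing the other components.

Now suppose that $v$ is real. For $A\subset V_1$ we have $P_A^0=(H\cap P_A^0)N_A$, and $H\cap P_A^0$ acts on $\fn_A/(\fn_A\cap\fh)=A\otimes V_2$ with determinant $\det(\cdot|_A)^q$. By \eqref{const}, $\Sigma_{\Phi}$ satisfies \eqref{eigen} for every $\Phi_v$. Put
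$$\Phi_{v,s}(g)=\int_{H(F_v)}\chi_v(h)\overline{f_s(hg)}\,dh .$$
The functions $\Phi_{v,s}$ and $R(f_s)\Phi_{v,s}$ are supported in a fixed compact set modulo $H(F_v)$, and their derivatives of order $j$ are $O(s^j)$. Fix the components away from $v$, with value $1$ at $1$, so that the Poincar\'e series of all these functions reduce to their first term on a fixed neighborhood of $1$. Let $\Sigma_s$ be the series attached to $\Phi_{v,s}$. By Proposition \ref{real} and the closed graph theorem, $\Phi_v\mapsto\Sigma_{\Phi}\in L^2([G])$ is continuous. Hence $\|\Sigma_s\|_2\ll s^{C}$ for some $C$.

Since $\xi_v\in\fh^{\perp}$, the number $\Phi_{v,s}(1)$ is positive and independent of $s$. Therefore
$$R(f_s)\Phi_{v,s}(1)=\int_{H(F_v)\backslash G(F_v)}|\Phi_{v,s}(g)|^2\,dg\gg s^{-\dim G}.$$
This lower bound persists on a ball of radius $\gg s^{-\dim G-1}$. So $\|R(f_s)\Sigma_s\|_2\gg s^{-C'}$ for some $C'$. For large $s$, Proposition \ref{real} now shows that $\Sigma_s$ is not orthogonal to the cusp forms.
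\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
Fix a minimal parabolic subgroup $P_0$ of $\SO(V)$. To each simple root $\alpha$ corresponds a maximal parabolic subgroup $P_{\alpha}$, the stabilizer of an isotropic subspace $A_{\alpha}$ of some dimension $j_{\alpha}$. Let $\varpi_{\alpha}$ be the central cocharacter of its standard Levi subgroup that acts on $A_{\alpha}$ with weight one. Put $c_{\alpha}=qj_{\alpha}$ if $j_{\alpha}\leq d/2$, and $c_{\alpha}=0$ otherwise. In both cases $\Sigma_{P_{\alpha}}$ transforms under $\varpi_{\alpha}(t)$ by $|t|^{c_{\alpha}}$.

On a Siegel set for $[G]$, write the torus part of $g$ as $\prod_{\alpha}\varpi_{\alpha}(t_{\alpha})$, with all $|t_{\alpha}|$ bounded below. We claim that
\begin{equation}\label{bound}
|\Sigma_P(g)|\ll\prod_{\alpha}|t_{\alpha}|^{c_{\alpha}}
\end{equation}
for every standard parabolic subgroup $P$. We use induction on $P$. The transformation law reduces us to the case where $t_{\alpha}=1$ whenever $P\subset P_{\alpha}$, and this settles $P=P_0$. For other $P$, choose $\alpha$ among the remaining roots with $|t_{\alpha}|$ largest. Then $\|g\|$ is bounded by a power of $|t_{\alpha}|$, so $\Sigma_P-\Sigma_{P\cap P_{\alpha}}$ is bounded at $g$ by \cite[Lemma I.2.10]{MW}. This proves \eqref{bound}.

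The modulus character of $P_0$ takes the value $|t|^{j_{\alpha}(p+q-j_{\alpha}-1)}$ at $\varpi_{\alpha}(t)$. Since $d/2<d-1$, this exponent exceeds $2c_{\alpha}$. So \eqref{bound} for $P=\SO(V)$ gives $\Sigma\in L^2([G])$.

Next let $\Psi$ be a smooth function on $G(\A)$ with the transformation law in \eqref{eigen} for some $A$, and fix $g\in G(\A)$. Use any Euclidean norm on $V\otimes F_v$, and let $a$ be a unit vector in $g_v^{-1}A$. As $\xi_v$ kills no nonzero isotropic vector, there is a unit vector $z$ such that $Y=a\wedge z$ satisfies $|\tr(\xi_vY)|\geq c$. Here $c>0$ is independent of $g$ and $A$.

Let $D_Y$ be the right invariant vector field on $G(F_v)$ defined by $Y$. Since $\mathrm{Ad}(g_v)Y\in\fp_A^0$, the function $x\mapsto\Psi(gx)$ is an eigenfunction of $D_Y$. The eigenvalue is $q\tr(Y|_{g_v^{-1}A})$, which is bounded uniformly. If the support $\Omega$ of $f_s$ is small enough, then $|D_Y\tr(\xi_v\log x)|\geq c/2$ on $\Omega$ for all such $Y$. Repeated integration by parts along $D_Y$ gives
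$$|R(f_s)\Psi(g)|\ll_Ms^{-M}\sup_{x\in\Omega}|\Psi(gx)|.$$
The function $R(f_s)\Psi$ has the same transformation law, so we can iterate. As $\Sigma_A$ has moderate growth with exponent $N_0$, we get
\begin{equation}\label{moment}
|R(f_s)^l\Sigma_A(g)|\ll_{\Sigma}\eta^l\|g\|^{N_0}\quad(l\geq0),\qquad\eta=C_Ms^{-M},
\end{equation}
with $C_M$ independent of $\Sigma$.

Let $E(g)=\sum_{\gamma\in N_A(F)\backslash G(F)}\varphi(\gamma g)$, with $\varphi\in C_c(N_A(\A)\backslash G(\A))$. By unfolding and \eqref{moment}, $\langle R(f_s)^l\Sigma,E\rangle=O(\eta^l)$. These numbers are the moments of the spectral measure of $R(f_s)$ attached to $(\Sigma,E)$. The Cauchy transform of this measure therefore extends holomorphically to $|z|>\eta$, and the measure is supported in $[-\eta,\eta]$.

Let $\Sigma'$ be the spectral projection of $\Sigma$ to the complement of $[-\eta,\eta]$. It is orthogonal to every $E$, so it is cuspidal. If $\Sigma$ is orthogonal to the cusp forms, then $\|\Sigma'\|_2^2=\langle\Sigma,\Sigma'\rangle=0$. Hence $\|R(f_s)\Sigma\|_2\leq\eta\|\Sigma\|_2$.
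\end{proof}

\section{Iterated theta lifts}\label{lifts}

We now pass from a pair $(V_2,V_3)$ to a pair $(V_1,V_2)$ whose dimensions differ by four more. Throughout this section
$$q':=2q+4-p=q-(d-4).$$
We begin with the local construction. Call a pair $(U_1,U_2)$ over $k$ \emph{supercuspidal} if some irreducible supercuspidal representation of $\OO(U_1\perp U_2)$ has a nonzero $(\OO(U_1)\times\OO(U_2),1\otimes\det)$-equivariant functional.

\begin{proposition}\label{local}
Let $U_1,U_2$ have dimensions $p\geq q$, with $r(U_1)\leq q$. Then $(U_1,U_2)$ is supercuspidal in each of the following cases:
\begin{enumerate}
\item $d\leq4$ and $q\geq2$;
\item $d\geq5$, $q'\geq2$ and $(U_2,U_3)$ is supercuspidal, where $U_3\sim U_1\perp Q_k$ has dimension $q'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{forms}(1), $U_1=C\perp U_0$ with $U_0$ anisotropic of dimension $d$. Take $y:U_2\to C$ as in Lemma \ref{forms}(3). An isotropic subspace stable under $y-y^*$ lies in its kernel $U_0$, so $y-y^*$ is elliptic. Now apply Lemma \ref{test}, whose proof is purely local.

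(2) Put $U=U_1\perp U_2$ and $U'=U_2\perp U_3$. Let $\pi'$ be the given representation of $\OO(U')$ and $\pi''=\pi'\otimes\det$. Then $\pi'$ has an $\OO(U_2)$-invariant functional. The representation $\pi''$ has an $\OO(U_3)$-invariant functional on which $\OO(U_2)$ acts by $\det$. By Lemma \ref{transfer}, $n(\pi')\leq q'$ and $n(\pi'')\leq q$. By (T2) both are equalities.

By (T1), $\tau=\Theta_q(\pi'')$ is irreducible and supercuspidal. Since $\pi''$ is supercuspidal, $\tau$ first occurs in the tower of $U'$ at $U'$. By (T2) it first occurs in the tower of $U'\perp Q_k$ in dimension $4q+4-(q+q')=p+q$, that is, at $U$. So $\pi=\Theta_U(\tau)$ is irreducible and supercuspidal, and $\Theta_q(\pi)=\tau$. As $\chi_U=\chi_{U'}$, two applications of Lemma \ref{transfer} with $T=U_2$ give the required functional on $\pi$.
\end{proof}

Fix a finite place $u$ at which $-1$ is a square. Call a pair $(V_1,V_2)$ over $F$ \emph{good} if there is a sign character $\epsilon$ with $\epsilon_u\neq1$ such that some cusp form on $\OO(V)$ has a nonzero $(\OO(V_1)\times\OO(V_2),1\otimes\epsilon)$-period.

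\begin{proposition}\label{step}
Let $d\geq5$. Let $V_3$ have dimension $q'$, with $V_3\otimes F_v\sim(V_1\otimes F_v)\perp Q_v$ at some finite place $v$, and put $V'=V_2\perp V_3$. Suppose that $(V_2,V_3)$ is good. Let $\pi'$ be an irreducible cuspidal representation and $\epsilon$ a sign character that show this, and put $\pi''=\pi'\otimes\epsilon$.
\begin{enumerate}
\item The pair $(V_1\perp\HH^j,V_2)$ is good for some $j\geq0$.
\item Suppose also that $\pi''$ has a nonzero $\OO(T^{\perp})$-period, where $T\subset V'$ is nondegenerate of dimension $q$ and $T\perp\HH^q$ embeds in $V$. Then $(V_1,V_2)$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\pi'$ has a nonzero $\OO(V_2)$-period, $\theta_{q'}(\pi')\neq0$. Thus $n(\pi'_u)\leq q'$, and (T2) gives $n(\pi''_u)\geq q$. On the other hand, $\pi''$ has a nonzero $(\OO(V_3)\times\OO(V_2),1\otimes\epsilon)$-period. So $\mathcal S_{V_2}(\cdot,\chi_{V'}\epsilon)$ is nonzero on $\tau=\theta_q(\pi'')$. By (T3), $\tau$ is irreducible and cuspidal.

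The representation $\tau_v$ occurs at $V'\otimes F_v$. By (T2), it does not occur in the tower of $V\otimes F_v$ in dimension less than $p+q$. So the first nonzero lift of $\tau$ in the tower of $V$ is $\pi=\theta_{V\perp\HH^j}(\tau)$ for some $j\geq0$. By (T3), $\pi$ is cuspidal and $\theta_q(\pi)=\tau$.

On $\OO(V_2)(\A)$ we can write $\chi_{V'}\epsilon=\chi_V\epsilon'$ for a sign character $\epsilon'$. Since $-1$ is a square at $u$, we have $\epsilon'_u=\epsilon_u$. Now (1) follows from Lemma \ref{transfer}.

In case (2), $\tau$ has a nonzero $T$-th coefficient. So $\pi$ has a nonzero period over the orthogonal group of the complement of $T$ in $V\perp\HH^j$. This complement has an isotropic subspace $A$ of dimension $q+j$. If $j\geq1$, then $R(A,T)$ is null by Proposition \ref{RAB}, which contradicts Lemma \ref{sub}.
\end{proof}

\noindent We can now prove Theorem \ref{main}, in a slightly stronger form.

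\begin{theorem}\label{full}
Suppose that $p\geq q\geq1$ and $p+q\geq3$. The following are equivalent:
\begin{enumerate}
\item $(V_1,V_2)$ is good;
\item some cusp form on $\SO(V)$ has a nonzero period over $\SO(V_1)\times\SO(V_2)$;
\item $(V_1,V_2)$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Restriction to $\SO(V)$ shows that (1) implies (2), and (2) implies (3) by Theorem \ref{nec}. We prove that admissible pairs are good by induction on $p+q$. We also allow $q=0$. In that case $V_1$ is anisotropic and we take a constant function. So let $q\geq1$.

\emph{Case 1: \textup{(a)} holds or $d\leq4$.} If $d\leq2$, then $r_v(V_1)\leq q$ at every finite place. If (a) fails, then $r_v(V_1)\leq q$ at some finite place. In both situations Lemma \ref{forms}(1) and Theorem \ref{elliptic} apply. If $d\geq3$ and (a) holds at $v$, then $V_1\otimes F_v$ has a definite subspace of dimension $d$, and Theorem \ref{elliptic} applies again.

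From now on (a) fails, (b) holds and $d\geq5$. Then $0\leq q'<q$, and $r_v(V_1)\leq q$ at some finite place $v$. If $F$ has a real place, the failure of (a) gives $p\geq2q+2$. Thus
\begin{equation}\label{qp}
q'\leq2\quad\text{unless $F$ is totally imaginary.}
\end{equation}

\emph{Case 2: $(V_1\perp\HH,V_2)$ is not admissible.} By Lemma \ref{forms}(2) and weak approximation, there is a space $V_3$ of dimension $q'$ with $V_3\otimes F_v\sim(V_1\otimes F_v)\perp Q_v$ whose Witt index at some other finite place is as small as possible. Then $r(V_3)\leq m$ whenever $m\geq0$ and $q'\leq2m+4$.

We claim that $(V_2,V_3)$ is admissible, and we may assume that it fails (a). The inequality $r(V_2)\leq q'$ then holds at some finite place, so $m:=2q'+4-q\geq0$. If $F$ has a real place, then $q'\leq2m+4$ by \eqref{qp}. If $F$ is totally imaginary, then $q'-\kappa(d-4)=q-\kappa(d)\geq0$ and
$$2m+4-q'=q'-(d-8)-(d-12)\geq q'-\kappa(d-4)\geq0.$$
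In both cases $(V_2,V_3)$ satisfies (b).

By induction and Proposition \ref{step}(1), some pair $(V_1\perp\HH^j,V_2)$ is good. It is admissible by Theorem \ref{nec}. If $j\geq1$, then $(V_1\perp\HH,V_2)$ would be admissible as well. So $j=0$.

In the remaining cases $(V_1\perp\HH,V_2)$ is admissible. It fails (a), so
\begin{equation}\label{slack}
r(V_1)\leq q-1,\qquad r(V_2)\leq q'-2,
\end{equation}
and $q\geq\kappa(d+2)$ if $F$ is totally imaginary. In particular $q'\geq2$.

\emph{Case 3: $q'\geq3$ or $q\leq4$.} We can choose the finite place $v$ so that both $r_v(V_1)\leq q$ and $r_v(V_2)\leq q'$. Indeed, if $q'\geq3$, then $p\leq2q+1$, so the first inequality holds everywhere. The second holds at some finite place by \eqref{qp} and \eqref{slack}. If $q\leq4$, the second inequality holds everywhere.

Put $d_j=d-4(j-1)$, let $l$ be the least index with $d_l\leq4$, and put $e=q-\kappa(d)$. Define $n_1=p$ and $n_{j+1}=\kappa(d_j)+e$ for $1\leq j\leq l$. Then $n_2=q$, $n_3=q'$, $n_j-n_{j+1}=d_j$, and $n_{j+2}=2n_{j+1}+4-n_j$ for $j<l$.

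Starting from $U_i=V_i\otimes F_v$ for $i=1,2$, define $U_{j+2}\sim U_j\perp Q_v$ of dimension $n_{j+2}$ for $j<l$. To do this by Lemma \ref{forms}(2), and then to apply Proposition \ref{local}, we need
$$r(U_j)\leq n_{j+1}\quad(1\leq j\leq l),\qquad n_{l+1}\geq2.$$
If $d\leq8$, then $l=2$ and these hold by the choice of $v$. Let $d\geq9$. Then $q\geq7$, so $q'\geq3$ and $F$ is totally imaginary. Hence $e\geq\kappa(d+2)-\kappa(d)\geq4$. It follows that $n_{j+1}\geq\max(d_j,4)$, so $n_j\leq2n_{j+1}$, and the conditions hold again.

By Proposition \ref{local} and descending induction on $j$, the pair $(U_1,U_2)$ is supercuspidal. Apply Lemma \ref{global} with a sign character that is nontrivial at $u$ and $v$.

\emph{Case 4: $q'=2$ and $q\geq5$.} Here $p=2q+2$. By \eqref{slack} and the failure of (a), $V_1=\HH^{q-1}\perp Y$, where $Y$ is anisotropic of dimension $4$ and has signature $(2,2)$ at every real place. Choose the finite place $v$ so that $Y\otimes F_v=Q_v$. The space $V_2$ is anisotropic of dimension at least $5$, so it is definite at some real place $w$, say positive definite.

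Write $V_2=V_2'\perp\langle c\rangle$. The space $\langle c\rangle\perp Y$ is isotropic, so it equals $\HH\perp Y'$, where $Y'$ has signature $(2,1)$ at $w$. Let $c'$ be a value of $Y'$ that is positive at $w$. Choose $c''\in F^\times$, positive at $w$, such that $-c'c''$ is a square at $v$. Put
$$V_3=\langle c',c''\rangle,\qquad T=V_2'\perp\langle c'\rangle\subset V'=V_2\perp V_3.$$
Then $V_3$ satisfies the condition at $v$ in Proposition \ref{step}, and $T\perp\HH^q$ embeds in $V$. The space $V'$ is anisotropic, so every smooth function on $[\OO(V')]$ is a cusp form.

After moving $T$ by a general element of $\SO(V')(F)$, we may assume that $T\cap V_3=T^{\perp}\cap V_3=0$. Put $C=\OO(T^{\perp})$ and $H'=\OO(V_2)\times\OO(V_3)$. If $h\in C\cap H'$, then $(h-1)V_3\subset T^{\perp}\cap V_3=0$, so $h$ fixes $T+V_3=V'$ pointwise. Thus the base point $x_0$ of $X=H'\backslash\OO(V')$ has trivial stabilizer in $C$.

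Choose $\epsilon$ with $\epsilon_u\neq1$, and form the series $\Sigma_{\Phi}$ for $(H',\epsilon\otimes1)$. The quotient $[C]$ is compact. So if $\Phi$ has small support around $x_0$, the only points that contribute to $\int_{[C]}\Sigma_{\Phi}$ are those of $X(F)\cap x_0C(\A)=x_0C(F)$. Hence
$$\int_{[C]}\Sigma_{\Phi}(h)\,dh=\int_{C(\A)}\Phi(h)\,dh.$$
This is nonzero for suitable $\Phi$, because $h\mapsto x_0h$ is injective.

Some irreducible constituent $\pi''$ of the representation generated by $\Sigma_{\Phi}$ therefore has a nonzero $C$-period. Every such constituent has a nonzero $(H',\epsilon\otimes1)$-period. Proposition \ref{step}(2), with $\pi'=\pi''\otimes\epsilon$, shows that $(V_1,V_2)$ is good.
\end{proof}

\section{The remaining involutions}\label{other}

\begin{proof}[Proof of Theorem \ref{list}]
Every automorphism of $G$ is conjugation by a similitude. So $\sigma$ is conjugation by some $J$ with $J^2=\delta\in F^{\times}$ and $J^*=\pm J$. The space $\fh^{\perp}$ consists of the $\xi\in\fg$ that anticommute with $J$. If $\delta$ is not a square, put $E=F(\sqrt{\delta})$. The group $H$ is as follows.
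$$
\begin{array}{c|cc}
&\delta\text{ a square}&\delta\text{ not a square}\\ \hline
\SO,\ J^*=J&\SO(V_1)\times\SO(V_2)&\mathrm{Res}_{E/F}\SO_n\\
\SO,\ J^*=-J&\GL_n&\mathrm U_n\\
\Sp,\ J^*=J&\Sp\times\Sp&\mathrm{Res}_{E/F}\Sp\\
\Sp,\ J^*=-J&\GL_n&\mathrm U_n
\end{array}
$$
The first entry is covered by Theorem \ref{main}.

\emph{Vanishing.} In case (3), the derived group of $H$ is a normal subgroup $\SL_2$ of $G$. It contains some $N_A$, so it is null.

In cases (2) and (4) we may take $\delta=1$. Let $x_1,\dots,x_j$ be linearly independent vectors that lie alternately in the two eigenspaces of $J$ and span an isotropic subspace $A_j$. Let $N_j$ be the unipotent radical of the stabilizer of the flag $A_1\subset\dots\subset A_j$, with $N_0=1$. Let $H_j$ be the pointwise stabilizer of $A_j$ in the derived group of $H$. Then $R_j=N_{j-1}H_j$ is character-free. For $g\in R_j$, let $\lambda_j(g)$ be the sum over $i<j$ of the coefficient of $x_i$ in $gx_{i+1}$. We show by descending induction on $j$ that $(R_j,\lambda_j)$ is null. The case $j=1$ and Lemma \ref{sub} then give the vanishing.

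Apply Lemma \ref{unfold} with $N=N_j$. For $x\in A_j^{\perp}/A_j$, let $\zeta_x(n)$ be the coefficient of $x_j$ in $(n-1)x$. The set $Z$ consists of the homomorphisms $\lambda_j+\zeta_x$ with $x$ in the eigenspace opposite to that of $x_j$. For $x=0$ this homomorphism is trivial on $N_{A_j}$, so the resulting pair is null. If $x\neq0$, lift it to an eigenvector $x_{j+1}$, which is automatically isotropic. The resulting pair is $(R_{j+1},\lambda_{j+1})$.

\emph{Nonvanishing.} If $H=\mathrm U_2\subset\SO_4$ is anisotropic, so is $G$, and the constant functions are cusp forms. In all other cases we find an elliptic element of $\fh^{\perp}(k)$ for some completion $k$, and apply Lemma \ref{global}.

For $\mathrm{Res}_{E/F}\SO_n$, and for $\GL_n$ and $\mathrm U_n$ in $\Sp_{2n}$, choose $k$ in which $\delta$ is a square. In the first case $n\geq2$ and we use Lemma \ref{forms}(3). In the other two, take dual bases $e_i,f_i$ of the eigenspaces of $J$. Put $\xi e_i=f_i$ and $\xi f_i=a_ie_i$, where the $a_i$ are distinct nonsquares.

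For $\mathrm{Res}_{E/F}\Sp$, and for $\mathrm U_n\subset\SO_{2n}$ with $n\geq3$, choose $k$ such that $E\otimes k$ is an unramified field extension of $k$. Let $K/k$ be totally ramified of degree $m$, with uniformizer $a$. Let $D$ be the quaternion division algebra over $K$ generated by anticommuting elements $J,\xi$ with $J^2=\delta$ and $\xi^2=a$. These act on $D$ by left multiplication. Consider the forms
$$\tr_{K/k}\mathrm{trd}(\overline xy),\qquad\tr_{K/k}\mathrm{trd}(\overline x\xi y).$$
The first is symmetric, with $J^*=-J$. The second is alternating, with $J^*=J$. For both $\xi^*=-\xi$.

A $\xi$-stable isotropic subspace is a $K$-subspace, so it is isotropic for the $K$-valued form. It is zero, because $\mathrm{trd}(\overline xx)$ and $\mathrm{trd}(\overline x\xi\cdot\xi x)$ are nonzero for $x\neq0$. Thus $\xi$ is elliptic on $D$. It is also elliptic on an orthogonal sum of such blocks with coprime minimal polynomials.

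In the symplectic case $(V\otimes k,J)$ is determined by its dimension, so one block suffices. In the orthogonal case it is one of the two hermitian spaces of dimension $n$. For odd $n$ we obtain both by adding to one block either of the two hermitian lines, with $\xi=0$ on the line. For even $n\geq4$ we use one block or two. Each block is Witt equivalent to $Q_k$ by \cite[Theorem 2.3]{Mi}, so again both spaces occur.
\end{proof}

\begin{thebibliography}{MVW}

\bibitem[AGR]{AGR} A. Ash, D. Ginzburg and S. Rallis, \emph{Vanishing periods of cusp forms over modular symbols}, Math. Ann. \textbf{296} (1993), 709--723.

\bibitem[BZ]{BZ} J. Bernstein and A. Zelevinsky, \emph{Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31} (1976), no.~3, 1--68.

\bibitem[BP1]{BP1} R. Beuzart-Plessis, \emph{A short proof of the existence of supercuspidal representations for all reductive $p$-adic groups}, Pacific J. Math. \textbf{282} (2016), 27--34.

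\bibitem[BP2]{BP2} R. Beuzart-Plessis, \emph{Comparison of local relative characters and the Ichino--Ikeda conjecture for unitary groups}, J. Inst. Math. Jussieu \textbf{20} (2021), 1803--1854; arXiv:1602.06538.

\bibitem[BM]{BM} F. Brumley and S. Marshall, \emph{Concentration properties of theta lifts on orthogonal groups}, arXiv:2309.06433.

\bibitem[DP]{DP} S. Dijols and D. Prasad, \emph{Symplectic models for unitary groups}, Trans. Amer. Math. Soc. \textbf{372} (2019), 1833--1866.

\bibitem[FJ]{FJ} S. Friedberg and H. Jacquet, \emph{Linear periods}, J. Reine Angew. Math. \textbf{443} (1993), 91--139.

\bibitem[GG]{GG} W. T. Gan and R. Gomez, \emph{A conjecture of Sakellaridis--Venkatesh on the unitary spectrum of spherical varieties}, in Symmetry: representation theory and its applications, Progr. Math. \textbf{257}, Birkh\"auser, 2014.

\bibitem[GH]{GH} J. R. Getz and H. Hahn, \emph{A general simple relative trace formula}, Pacific J. Math. \textbf{277} (2015), 99--118.

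\bibitem[GW]{GW} J. R. Getz and E. Wambach, \emph{Twisted relative trace formulae with a view towards unitary groups}, Amer. J. Math. \textbf{136} (2014), 1--58.

\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch and S. Sahi, \emph{Whittaker supports for representations of reductive groups}, Ann. Inst. Fourier \textbf{71} (2021), 239--286; arXiv:1610.00284, Theorem 8.0.3.

\bibitem[GS]{GS} D. Gourevitch and E. Sayag, \emph{Annihilator varieties of distinguished modules of reductive Lie algebras}, Forum Math. Sigma \textbf{9} (2021).

\bibitem[H]{H} H. Hahn, \emph{A simple twisted relative trace formula}, Int. Math. Res. Not. IMRN (2009), 3957--3978.

\bibitem[HPS]{HPS} R. Howe and I. Piatetski-Shapiro, \emph{A counterexample to the ``generalized Ramanujan conjecture'' for (quasi-)split groups}, Proc. Sympos. Pure Math. \textbf{33}, Part 1 (1979), 315--322.

\bibitem[JR]{JR} H. Jacquet and S. Rallis, \emph{Symplectic periods}, J. Reine Angew. Math. \textbf{423} (1992), 175--197.

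\bibitem[JL]{JL} D. Jiang and B. Liu, \emph{On cuspidality of global Arthur packets for symplectic groups}, arXiv:1601.01665.

\bibitem[JS]{JS} D. Jiang and D. Soudry, \emph{On the genericity of cuspidal automorphic forms of $\mathrm{SO}(2n+1)$, II}, Compos. Math. \textbf{143} (2007), 721--748.

\bibitem[Ku]{Ku} S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. \textbf{83} (1986), 229--255.

\bibitem[LO]{LO} E. Lapid and O. Offen, \emph{On the distinguished spectrum of $\mathrm{Sp}_{2n}$ with respect to $\mathrm{Sp}_n\times\mathrm{Sp}_n$}, Kyoto J. Math. \textbf{58} (2018), 101--171.

\bibitem[Ma]{Ma} N. Matringe, \emph{On relative cuspidality}, arXiv:2506.08393.

\bibitem[Mi]{Mi} J. Milnor, \emph{On isometries of inner product spaces}, Invent. Math. \textbf{8} (1969), 83--97.

\bibitem[M1]{M1} C. M{\oe}glin, \emph{Repr\'esentations quadratiques unipotentes des groupes classiques $p$-adiques}, Duke Math. J. \textbf{84} (1996), 267--332.

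\bibitem[M2]{M2} C. M{\oe}glin, \emph{Non nullit\'e de certains rel\`evements par s\'eries th\'eta}, J. Lie Theory \textbf{7} (1997), 201--229.

\bibitem[M3]{M3} C. M{\oe}glin, \emph{Quelques propri\'et\'es de base des s\'eries th\'eta}, J. Lie Theory \textbf{7} (1997), 231--238.

\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. \textbf{1291}, Springer, 1987.

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem[NV]{NV} P. Nelson and A. Venkatesh, \emph{The orbit method and analysis of automorphic forms}, Acta Math. \textbf{226} (2021), 1--209.

\bibitem[P]{P} D. Prasad, \emph{Generic representations for symmetric spaces}, Adv. Math. \textbf{348} (2019), 378--411.

\bibitem[PSP]{PSP} D. Prasad and R. Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. \textbf{616} (2008), 219--236.

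\bibitem[Ra]{Ra} S. Rallis, \emph{On the Howe duality conjecture}, Compositio Math. \textbf{51} (1984), 333--399.

\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. \textbf{28} (2015), 939--983.

\end{thebibliography}

\end{document}
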